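\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pred}{\hat{o}}
\newcommand{\QM}{\textsc{Quota Median}}

\title{Learning-Augmented Facility Location:\\ Perfect Consistency with Constant Robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learning-augmented mechanism should be optimal when its prediction is correct (perfect consistency) and within a constant factor of optimal when it is not (constant robustness). For strategyproof facility location in the plane with the utilitarian social cost, Agrawal, Balkanski, Gkatzelis, Ou, and Tan proved that no deterministic anonymous mechanism achieves both from a prediction of the optimal location. We show that this conflict survives randomization, but disappears when the prediction is one bit longer.

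With a predicted location alone, every perfectly consistent mechanism that is strategyproof in expectation has robustness $\Omega(n)$, where $n$ is the number of agents. With one more bit, a deterministic anonymous mechanism is perfectly consistent and $\sqrt{10}$-robust. With a prediction of the agents' locations, the robustness improves to $\sqrt5$. Both constants are optimal for deterministic anonymous mechanisms. Predictions of the agents' locations also give perfect consistency with constant robustness in \emph{every} dimension, for both the utilitarian and the egalitarian social cost. Finally, we bound the utilitarian approximation ratio as a function of the prediction error. Our mechanisms all rest on one idea: the prediction chooses the coordinate system.
\end{abstract}

\section{Introduction}

A strategyproof mechanism must give up some efficiency in order to obtain truthful reports. Learning-augmented mechanism design, introduced by \citet{ABGOT22} and \citet{XL22}, tries to recover this loss using a prediction that may be wrong. A mechanism is judged by its approximation ratio when the prediction is correct, its \emph{consistency}, and by its ratio under an arbitrary prediction, its \emph{robustness}. The best one can ask for is that a correct prediction removes the loss entirely, while a wrong one costs only a constant factor.

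The standard test case is facility location. Each of $n$ agents reports a point of Euclidean space, the mechanism opens one facility, and each agent pays her distance to it. The objective is the largest cost (egalitarian) or the average cost (utilitarian). \citet{ABGOT22} studied the plane and gave the mechanism a prediction of the optimal location. For the egalitarian objective they obtained consistency $1$ with robustness $1+\sqrt2$. For the utilitarian objective they found that the Pareto frontier of deterministic anonymous mechanisms is the curve
\[
\text{consistency } \frac{\sqrt{2c^2+2}}{1+c},\qquad \text{robustness } \frac{\sqrt{2c^2+2}}{1-c},\qquad c\in[0,1).
\]
Along this curve the robustness diverges as the consistency approaches $1$. The egalitarian guarantee has a weakness too: in dimension $d$, the robustness of the same mechanism grows to $1+\sqrt d$.

These barriers could be caused by strategyproofness itself, by determinism, or by the choice of what is predicted. The three explanations call for very different responses from a designer, so we ask:
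\begin{center}
\textit{What does a strategyproof mechanism need in order to be\\ both perfectly consistent and robust within a constant?}
\end{center}
Our answer is that it needs slightly more information, and that randomness is no substitute.

\subsection{Our results}

We compare three predictions: the optimal location, the optimal location together with one bit, and the multiset of the agents' locations, which we call a \emph{profile prediction}. Table~\ref{tab:results} summarizes the results. All of our mechanisms are deterministic, anonymous, and strategyproof. They are coordinatewise medians biased toward a predicted point, as in \cite{ABGOT22}. The new ingredient is the choice of the axes.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
Prediction & Utilitarian, $d=2$ & Utilitarian, any $d$ & Egalitarian, any $d$\\
\midrule
Location & $\Theta(n)^{*}$ & $\Theta(n)^{*}$ & $\le 1+\sqrt d$ (as in \cite{ABGOT22})\\
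Location and one bit & $\sqrt{10}^{\,\dagger}$ & & \\
Profile & $\sqrt5^{\,\dagger}$ & $\le 19$ & $\le 1+\sqrt3$\\
\bottomrule
\end{tabular}
\caption{Robustness of $1$-consistent mechanisms. $^{*}$The lower bound holds for all randomized mechanisms. $^{\dagger}$The best constant valid for all $n$, among deterministic anonymous mechanisms.}
\label{tab:results}
\end{table}

\vspace{5pt}
\textbf{Egalitarian social cost.} A profile prediction removes the dependence on the dimension. We give a mechanism that is $1$-consistent and $(1+\sqrt3)$-robust for every $d$ (Theorem~\ref{thm:egal}).

\vspace{5pt}
\textbf{Utilitarian social cost.} In the plane, one bit that says whether to rotate the axes by $45^\circ$ gives consistency $1$ and robustness $\sqrt{10}$ (Theorem~\ref{thm:bit}). A profile prediction gives consistency $1$, with robustness $\sqrt5$ in the plane and $19$ in every dimension (Theorem~\ref{thm:main}). The two planar constants are optimal (Theorem~\ref{thm:opt}). The reason behind Theorem~\ref{thm:main} is geometric. A hyperplane through the optimal location can have almost all agents on one side. We show that there are nevertheless $d$ mutually orthogonal hyperplanes through it that each have a constant fraction of the agents on both closed sides, and that this fraction does not depend on $d$. With a small loss in robustness, the approximation ratio also degrades linearly in the prediction error (Theorem~\ref{thm:error}).

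\vspace{5pt}
\textbf{The limits of randomization.} Without the extra bit, every $1$-consistent mechanism that is strategyproof in expectation has utilitarian robustness $\Omega(n)$, which is tight (Theorem~\ref{thm:rand}). This needs no anonymity, continuity, or characterization theorem. Under a second-moment condition on the output, we also show that consistency $1+\epsilon$ forces the robustness to diverge as $\epsilon\to0$ and $n\to\infty$. We do not determine the whole randomized frontier for $\epsilon>0$, and we do not claim that the constants $19$ and $1+\sqrt3$ are optimal.

\subsection{Related work}

\noindent\textbf{Facility location with predictions.}
Consistency and robustness come from the study of online algorithms \cite{LV18}. The closest work to ours, after \cite{ABGOT22}, is that of \citet{BGS24}. They studied randomization and richer predictions for the egalitarian objective on the line and in the plane, and found that predicting every agent's location does not improve the deterministic trade-off there. We find the opposite for the utilitarian objective. \citet{BGT24} used predictions of the agents' locations of which a bounded fraction may be wrong. \citet{CSV24} refined the error analysis for a predicted location, \citet{CGI24} considered general metric spaces, and \citet{GJ25} analyzed the biased coordinatewise median in every dimension. \citet{Bar26} improved the planar trade-off by rotating the axes at random. To our knowledge, no earlier mechanism is $1$-consistent with constant robustness for the utilitarian objective, even in the plane.

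\vspace{5pt}
\noindent\textbf{Strategic facility location.}
The study of approximation for this problem began with \citet{PT13}. Deterministic mechanisms were characterized, under natural axioms, on the line by \citet{M80} and in the plane by \citet{PSS93}. The coordinatewise median has utilitarian ratio $\sqrt2$ in the plane \cite{Meir19,GH23} and a constant ratio in every dimension \cite{GJ25}. Randomly rotated axes were analyzed in \cite{Bar26,CLW26}. A random rotation avoids unfavorable axes most of the time, whereas perfect consistency requires avoiding them always.

\vspace{5pt}
\noindent\textbf{Techniques.}
Our analysis of the median by one inequality per agent follows the approach of \cite{GJ25}, and the planar geometry starts with the Helly-type step familiar from the centerpoint theorem. In high dimension we select the axes by the objective of $\ell_1$ principal component analysis \cite{Kwak08}. \citet{Zak23} proved that every subset of the sphere with density close enough to $1$ contains an orthonormal basis; our Lemma~\ref{lem:basis}(b) is in the same spirit but has a direct proof. The randomized lower bound uses the observation of \citet{LSWZ10} that co-located agents cannot gain from a joint misreport.

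\section{Preliminaries}\label{sec:prelims}

Throughout, $d\ge2$ and $\|\cdot\|$ is the Euclidean norm. A profile is a tuple $P=(p_1,\dots,p_n)$ of points of $\R^d$. The egalitarian and utilitarian costs of a facility $y$ are
\[
C^e(y,P)=\max_i\|y-p_i\|,\qquad C^u(y,P)=\frac1n\sum_i\|y-p_i\|.
\]
We write $o$ for an optimal location under the objective at hand.

A mechanism $f$ maps the reports and a prediction to a facility. It is \emph{strategyproof} if, for every fixed prediction and all reports of the others, no agent can bring the facility closer to her true location by misreporting. A randomized mechanism is \emph{strategyproof in expectation} if the same holds for the expected distance, and its social cost is measured in expectation. A mechanism is \emph{anonymous} if permuting the reports does not change the outcome.

A mechanism is \emph{$\beta$-robust} if its cost is at most $\beta$ times the optimum for all profiles and predictions. It is \emph{$\alpha$-consistent} if its cost is at most $\alpha$ times the optimum whenever the prediction is correct. A \emph{location prediction} $\pred$ is correct if it is an optimal location. A \emph{profile prediction} $\hat P$ is correct if it equals $P$ as a multiset. A mechanism that receives \emph{a location and a bit} is $1$-consistent if, whenever $\pred$ is optimal, at least one value of the bit makes the outcome optimal. Its robustness must hold for both values.

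We say that a point $z$ has \emph{depth $q$ in direction $e$} for $P$ if at least $q$ agents satisfy $\ip{p_i-z}{e}\le0$ and at least $q$ satisfy $\ip{p_i-z}{e}\ge0$. Once an orthonormal basis $e_1,\dots,e_d$ is fixed, a subscript $k$ denotes the coordinate along $e_k$. All of our mechanisms are instances of the following one.

\begin{mechanism}[\QM]
The parameters are a point $\pred$, an orthonormal basis, and integer quotas $1\le q_k\le\lceil n/2\rceil$. For each $k$, let $a_k$ be the $q_k$-th smallest and $b_k$ the $q_k$-th largest of $p_{1k},\dots,p_{nk}$. Return the point $y$ for which $y_k$ is the point of $[a_k,b_k]$ closest to $\pred_k$.
\end{mechanism}

With the standard basis, quotas equal to $1$ give the \textsc{Minimum Bounding Box} mechanism of \cite{ABGOT22}. Other equal quotas give, up to rounding, their \textsc{Coordinatewise Median with Predictions}.

\begin{lemma}\label{lem:qm}
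If its parameters depend only on the prediction, \QM\ is anonymous and strategyproof. Its output has depth $q_k$ in direction $e_k$ for every $k$. If $\pred$ has these depths, the output is $\pred$.
\end{lemma}
\begin{proof}
The coordinate $y_k$ is the median of $p_{1k},\dots,p_{nk}$ and $n+1-2q_k$ copies of $\pred_k$. No agent can move such a median toward her own coordinate \cite{M80}. A misreport therefore weakly increases every $|y_k-p_{ik}|$, and hence $\|y-p_i\|$. The other claims hold because $z$ has depth $q_k$ in direction $e_k$ exactly when $z_k\in[a_k,b_k]$.
\end{proof}

If $y$ has depth $q$ in direction $e_k$, then at least $q$ agents satisfy $|p_{ik}-o_k|\ge|y_k-o_k|$, namely those on the closed side of $y$ that faces away from $o$. The next lemma combines such bounds across coordinates.

\begin{lemma}\label{lem:spread}
Let $v_1,\dots,v_n,\Delta\in\R^d$. Suppose that for every $k$, at least $\gamma n$ indices $i$ satisfy $|v_{ik}|\ge|\Delta_k|$. Then $\frac1n\sum_i\|v_i\|^2\ge\gamma\|\Delta\|^2$ and $\frac1n\sum_i\|v_i\|\ge\gamma\|\Delta\|$.
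\end{lemma}
\begin{proof}
Assume $\Delta\ne0$. Obtain $w_i$ from $\Delta$ by zeroing the coordinates with $|v_{ik}|<|\Delta_k|$. Then $\frac1n\sum_i\|w_i\|^2\ge\gamma\|\Delta\|^2$, and $\|v_i\|\ge\|w_i\|\ge\|w_i\|^2/\|\Delta\|$.
\end{proof}

\section{Minimizing the egalitarian social cost}

We begin with the simpler objective, which already shows why the axes matter. The bounding box mechanism lets a single agent hold back the facility in each coordinate, and the errors add up. If the agents are at $e_1,\dots,e_d$ and $-(1,\dots,1)/\sqrt d$ and the prediction is $(1,\dots,1)$, its cost is $1+\sqrt d$, while the optimum is at most $1$. With the right axes, only one coordinate needs such a small quota.

\begin{lemma}\label{lem:halving}
For every profile and every point $z$, there is an orthonormal basis such that $z$ has depth $\lceil n/2\rceil$ in each of the directions $e_1,\dots,e_{d-1}$.
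\end{lemma}
\begin{proof}
Fix a two-dimensional subspace. Let $U$ be the set of its unit vectors $e$ for which more than $n/2$ agents satisfy $\ip{p_i-z}{e}>0$. The sets $U$ and $-U$ are open in the unit circle and disjoint, and they are either both empty or both nonempty. The circle is connected, so some $e$ lies in neither, and $z$ has depth $\lceil n/2\rceil$ in that direction. Choose $e_1,\dots,e_{d-1}$ in this way, each from a two-dimensional subspace orthogonal to the earlier ones, and complete the basis.
\end{proof}

\begin{mechanism}[\textsc{Halving Basis}]
Given $\hat P$, let $\pred$ minimize $C^e(\cdot,\hat P)$, and take the basis of Lemma~\ref{lem:halving} for $\hat P$ and $\pred$. Run \QM\ with $q_1=\dots=q_{d-1}=\lceil n/2\rceil$ and $q_d=1$.
\end{mechanism}

\begin{theorem}\label{thm:egal}
In every dimension, \textsc{Halving Basis} is deterministic, anonymous, strategyproof, $1$-consistent, and $(1+\sqrt3)$-robust for the egalitarian objective.
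\end{theorem}
\begin{proof}
The point $\pred$ lies in the convex hull of $\hat P$, so it has depth $1$ for $\hat P$ in every direction. Lemma~\ref{lem:qm} now gives everything except robustness.

Let $y$ be the output on an arbitrary profile $P$, and let $r=C^e(o,P)$. Apply Lemma~\ref{lem:spread} with $\gamma=1/2$ to the first $d-1$ coordinates of $y-o$ and of the vectors $p_i-o$. This gives $\sum_{k<d}(y_k-o_k)^2\le2r^2$. Since $q_d=1$, we also have $|y_d-o_d|\le r$. Hence $\|y-o\|\le\sqrt3\,r$ and $C^e(y,P)\le(1+\sqrt3)r$.
\end{proof}

\section{Minimizing the utilitarian social cost}

For the utilitarian objective, even one small quota is too many, because a few agents could then keep the facility away from all the others. We need a basis in which the optimal location has depth $\Omega(n)$ along \emph{every} axis. We first show that such depth implies robustness. Define
\[
\rho(\gamma)=\frac{\sqrt{\gamma^2+(1-\gamma)^2}}{\gamma},\qquad\text{so that}\quad \rho(1/3)=\sqrt5\quad\text{and}\quad\rho(1/4)=\sqrt{10}.
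\]
The planar bound below is the robustness bound of \cite{ABGOT22} with $c=1-2\gamma$. We include a short proof for completeness.

\begin{lemma}\label{lem:robust}
Let $0<\gamma\le1/2$, and suppose that $y$ has depth $\lceil\gamma n\rceil$ along every vector of an orthonormal basis. Then $C^u(y,P)\le(1+1/\gamma)\,C^u(o,P)$. If $d=2$, then $C^u(y,P)\le\rho(\gamma)\,C^u(o,P)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:spread} gives $\|y-o\|\le C^u(o,P)/\gamma$, and the first bound follows from the triangle inequality.

For $d=2$, we may assume $y=0$ and $o=(a,b)$ with $a,b\ge0$ and $a^2+b^2=1$. Let $s=1/\rho(\gamma)$ and $c=\sqrt{1-s^2}$. Then $s\le c$ and $\gamma(c+s)=s$. We bound $h(p)=\|p-o\|-s\|p\|$ from below for $p=(\xi_1,\xi_2)$.
\begin{itemize}
\item Always $h(p)\ge-s$, since $\|p\|\le\|p-o\|+1$.
\item If $\xi_1\le0$, put $o'=(0,b)$. Then $\|p-o\|\ge\sqrt{\|p-o'\|^2+a^2}\ge s\|p-o'\|+ca$. Hence $h(p)\ge-s+g_1$, where $g_1=ca+s(1-b)$.
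\item If $\xi_2\le0$, then likewise $h(p)\ge-s+g_2$, where $g_2=cb+s(1-a)$.
\item If both hold, then $\|p-o\|\ge\sqrt{\|p\|^2+1}\ge s\|p\|+c$, so $h(p)\ge-s+(c+s)$.
\end{itemize}
Since $g_1+g_2-(c+s)=(c-s)(a+b-1)\ge0$, there are $\lambda_k\in[0,g_k]$ with $\lambda_1+\lambda_2=c+s$. In all cases, $h(p)\ge-s+\lambda_1\mathbf 1[\xi_1\le0]+\lambda_2\mathbf 1[\xi_2\le0]$. The average of $h$ over the agents is therefore at least $-s+\gamma(c+s)=0$.
\end{proof}

To find a good basis, we use only the first-order condition for optimality. Suppose $z$ minimizes $C^u(\cdot,P)$. Then there are vectors $u_i$ with $\sum_iu_i=0$ and $\|u_i\|\le1$ such that $u_i=(p_i-z)/\|p_i-z\|$ whenever $p_i\ne z$. Give each $u_i$ mass $1/n$. If $\|u_i\|<1$, split its mass between two unit vectors without changing the mean. The result is a finitely supported probability measure $\nu$ on the unit sphere, \emph{with mean zero}, such that
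\begin{equation}\label{eq:nu}
|\{i:\ip{p_i-z}{e}>0\}|\le n\cdot\nu\{u:\ip ue>0\}\qquad\text{for every } e.
\end{equation}
Call a unit vector $e$ \emph{$\gamma$-heavy} if $\nu\{u:\ip ue>0\}>1-\gamma$. Call an orthonormal basis \emph{$\gamma$-balanced} if none of the vectors $\pm e_k$ is $\gamma$-heavy. By~\eqref{eq:nu}, $z$ has depth $\lceil\gamma n\rceil$ along every vector of a $\gamma$-balanced basis.

\subsection{Warm-up: one additional bit in the plane}

Let $\mathcal B_0$ be the standard basis of $\R^2$, and let $\mathcal B_1$ be its rotation by $\pi/4$.

\begin{mechanism}[\textsc{Two Bases}]
Given a location $\pred$ and a bit $b$, run \QM\ with the point $\pred$, the basis $\mathcal B_b$, and both quotas equal to $\lceil n/4\rceil$.
\end{mechanism}

\begin{theorem}\label{thm:bit}
\textsc{Two Bases} is deterministic, anonymous, strategyproof, $1$-consistent, and $\sqrt{10}$-robust for the utilitarian objective in the plane.
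\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:qm} and~\ref{lem:robust}, it suffices to show that for every mean-zero $\nu$, one of the two bases is $\frac14$-balanced. If neither is, there are $\frac14$-heavy vectors $e,e'$ at an angle $2\psi\in\{\pi/4,3\pi/4\}$. Let $w$ be their unit bisector. For a unit vector $u$, let $N(u)$ count how many of $\ip ue$ and $\ip u{e'}$ are positive.

If $N(u)=2$, the angle between $u$ and $w$ is less than $\pi/2-\psi$. If $N(u)=1$, it is less than $\pi/2+\psi$. Together with $\sin\psi\ge\sin(\pi/8)>1/3$, which covers the case $N(u)=0$, this gives
\[
\ip uw\ge(2N(u)-3)\sin\psi\qquad\text{for every unit vector }u.
\]
Under $\nu$, the left side has mean zero. The right side has positive mean, because $\E N>3/2$. This is a contradiction.
\end{proof}

\subsection{The balanced basis mechanism}

A profile prediction lets us choose among all bases. The following lemma is our main geometric tool, and we defer its proof to Section~\ref{sec:technical}.

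\begin{lemma}\label{lem:basis}
Let $\nu$ be a finitely supported probability measure with mean zero on the unit sphere of $\R^d$.
\begin{enumerate}
\item[(a)] If $d=2$, there is a $\frac13$-balanced basis.
\item[(b)] For every $d$, there is a $\frac1{18}$-balanced basis.
\end{enumerate}
\end{lemma}

Set $\gamma_2=1/3$, and $\gamma_d=1/18$ for $d\ge3$.

\begin{mechanism}[\textsc{Balanced Basis}, with parameter $0<\gamma\le\gamma_d$]
Given $\hat P$, let $\pred$ minimize $C^u(\cdot,\hat P)$. Choose an orthonormal basis along each vector of which $\pred$ has depth $\lceil\gamma_dn\rceil$ for $\hat P$. Run \QM\ with all quotas equal to $\lceil\gamma n\rceil$.
\end{mechanism}

The mechanism uses $\hat P$ only through a point and a basis. In the plane, it would suffice to predict a point and an angle.

\begin{theorem}\label{thm:main}
\textsc{Balanced Basis} with $\gamma=\gamma_d$ is deterministic, anonymous, strategyproof, and $1$-consistent for the utilitarian objective. It is $\sqrt5$-robust in the plane and $19$-robust in every dimension.
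\end{theorem}
\begin{proof}
The required basis exists by Lemma~\ref{lem:basis} and~\eqref{eq:nu}. If $\hat P$ is correct, then $\pred$ is optimal and meets every quota, so it is the output by Lemma~\ref{lem:qm}. The same lemma gives anonymity and strategyproofness, and shows that the output meets the quotas on every profile. Lemma~\ref{lem:robust} then gives the robustness.
\end{proof}

\subsection{Optimality of the mechanisms in the plane}

We use the following characterization, on which the lower bounds of \cite{ABGOT22} also rely (see \cite[Section~2.1]{GH23} for this formulation). A mechanism is \emph{unanimous} if it returns $p$ whenever all agents report $p$. Finite robustness implies unanimity for every fixed prediction.

\begin{theorem}[\citet{PSS93}]\label{thm:pss}
Let $n\ge3$, and let $f:(\R^2)^n\to\R^2$ be strategyproof, anonymous, and unanimous. There are an orthonormal basis and, for each $k\in\{1,2\}$, a list of $n-1$ constants in $\R\cup\{\pm\infty\}$ such that $f(P)_k$ is the median of these constants and $p_{1k},\dots,p_{nk}$.
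\end{theorem}

The next lemma turns a lack of depth into a bad instance. The instance is the one used for robustness in \cite{ABGOT22}.

\begin{lemma}\label{lem:bad}
Let $f$ be as in Theorem~\ref{thm:pss}, let $e\in\{\pm e_1,\pm e_2\}$, and let $0<j<n$ be even. Suppose $f$ returns the origin on a profile in which at most $j$ agents satisfy $\ip{p_i}{e}\le0$. Then the utilitarian approximation ratio of $f$ is at least $\rho(j/n)$.
\end{lemma}
\begin{proof}
Choose coordinates so that $e=(0,1)$. The median of $2n-1$ numbers is nonpositive exactly when at least $n$ of them are. Hence at least $n-j$ of the constants for the second coordinate are nonpositive.

Let $s=j/(n-j)$. Place $j/2$ agents at each of $(s,0)$ and $(-s,0)$, and the other $n-j$ at $(0,1)$. The output has a nonpositive second coordinate. By symmetry and convexity, the best such point is the origin, whose total cost is $js+n-j$. The total cost of $(0,1)$ is $j\sqrt{1+s^2}$. The ratio of the two is $\rho(j/n)$.
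\end{proof}

\begin{theorem}\label{thm:opt}
Consider a deterministic, anonymous, strategyproof, and $1$-consistent mechanism for the utilitarian objective in the plane.
\begin{enumerate}
\item[(a)] If it receives a profile prediction and $6$ divides $n$, its robustness is at least $\sqrt5$.
\item[(b)] If it receives a location and a bit, its robustness is at least $\sqrt{10}-O(1/n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that the robustness is finite, so Theorem~\ref{thm:pss} applies to each fixed prediction.

(a) Predict $n/3$ agents at each vertex of an equilateral triangle centered at the origin. When this prediction is correct, the mechanism must return the origin, which is the unique optimum. No two vertices are orthogonal, so at least one basis vector is orthogonal to no vertex. Along that vector or its negative, two vertices are positive and one is negative. Apply Lemma~\ref{lem:bad} with $j=n/3$.

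(b) Fix $\pred=0$. Each value of the bit gives a basis. Up to signs, choose a vector $e$ from the first and $e'$ from the second at an angle $2\psi\le\pi/4$, and measure angles from their bisector. Let $k=\lfloor(n-1)/4\rfloor$. Place $k$ agents on the unit circle at each of the four angles
\[
\pm(\pi/2-\psi-\delta),\qquad\pm(\pi/2+\psi-\delta),
\]
and the remaining one to four agents at the origin. For $\delta=0$, the four unit vectors sum to zero. So for small $\delta>0$, the unit vectors of these $4k$ agents have a sum of norm less than $1$, and the origin is the unique optimum. Some value of the bit must therefore make the mechanism return it. At least $3k$ agents are strictly positive along $e$, and the same holds for $e'$. For large $n$, apply Lemma~\ref{lem:bad} with the even $j\in\{k+4,k+5\}$.
\end{proof}

\subsection{Randomization does not replace the additional bit}

We now return to location predictions. \QM\ with all quotas equal to $1$ is $1$-consistent, since every optimal location lies in the convex hull, and it is $(n+1)$-robust by Lemma~\ref{lem:spread} and the triangle inequality. No randomized mechanism does asymptotically better.

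\begin{theorem}\label{thm:rand}
Let $d\ge2$ and $n\ge3$. Let $f$ be a mechanism with a location prediction that is strategyproof in expectation, and consider the utilitarian objective.
\begin{enumerate}
\item[(a)] If $f$ is $1$-consistent, its robustness is at least $n-1$ for odd $n$, and at least $n/2-1$ for even $n$.
\item[(b)] Suppose that $f$ is $(1+\epsilon)$-consistent, where $0<\epsilon<1$, and that for some $\Lambda\ge1$ it always satisfies $\E\|f(P,\pred)-\pred\|^2\le\Lambda^2\max_i\|p_i-\pred\|^2$. Then its robustness is $\Omega\big(\min\{n,\sqrt{\log(1/\epsilon)}\}\big)$, with a constant that depends only on $\Lambda$.
\end{enumerate}
\end{theorem}

The proof considers two large groups of agents. When they lie in almost opposite directions from $\pred$, a few agents at $\pred$ make it optimal, so the facility must stay there. An agent who is very far away cares only about the \emph{mean} of the facility. Her incentives force this mean to stay at $\pred$ over a wider range of angles. Repeating the argument, we reach a profile in which the two groups coincide.

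\begin{proof}
We may assume that the robustness is finite, so the output has a finite first moment. In case (a), set $\epsilon=0$. Fix $\pred=0$ and a plane $\Pi$ through the origin. Write $n=2k+j$ with $1\le j\le2k$, and let $\sigma=j/(2k)$. We choose $j$ at the end.

For nonzero $A,B\in\Pi$, let $Y(A,B)$ be the output when the first $k$ agents report $A$, the next $k$ report $B$, and the last $j$ report $0$. Let $m(A,B)$ be the orthogonal projection of $\E\,Y(A,B)$ onto $\Pi$. Let $\theta(A,B)\in[0,\pi]$ be the angle between $A$ and $-B$, and define
\[
M(\delta)=\sup\left\{\frac{\|m(A,B)\|}{\max\{\|A\|,\|B\|\}}:\theta(A,B)<\delta\right\}.
\]
Change the first $k$ reports from $A'$ to $A$ one at a time. By strategyproofness, each change weakly increases the expected distance of the output from $A'$. Thus
\begin{equation}\label{eq:group}
\E\|A'-Y(A',B)\|\le\E\|A'-Y(A,B)\|,
\end{equation}
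and the same holds for the second group. Below, $r=\max\{\|A\|,\|B\|\}$.

\emph{Step 1: nearly opposite groups.} Suppose $\theta(A,B)<\sigma$. The unit vectors $u_A,u_B$ of $A,B$ satisfy $k\|u_A+u_B\|\le k\sigma=j/2$. For this profile $P$ and every $y\in\R^d$, convexity gives
\[
nC^u(y,P)\ge nC^u(0,P)-k\ip{u_A+u_B}{y}+j\|y\|\ge nC^u(0,P)+j\|y\|/2.
\]
So the origin is the unique optimum, and its total cost is at most $2kr$. Consistency gives $\frac j2\,\E\|Y(A,B)\|\le2\epsilon kr$. Hence
\begin{equation}\label{eq:base}
M(\sigma)\le2\epsilon/\sigma.
\end{equation}

\emph{Step 2: widening the angle.} Let $0<\delta\le\pi$ and $\theta(A,B)<3\delta/2$. Write $Y=Y(A,B)$ and $m=m(A,B)$. On the unit circle of $\Pi$, consider the two open arcs of half-width $\delta$ centered at $-u_A$ and $-u_B$. Every arc they leave uncovered has length at most $\pi+\theta(A,B)-2\delta<\pi-\delta/2$. Hence one of the two arcs contains a unit vector $w$ with
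\begin{equation}\label{eq:w}
\ip wm\ge\|m\|\sin(\delta/4)\ge\|m\|\,\delta/5.
\end{equation}
The two cases are symmetric, so assume that it is the arc around $-u_B$. For $t\ge1$, let $A'=trw$. Then $\theta(A',B)<\delta$, so
\[
\E\|A'-Y(A',B)\|\ge tr-\ip{w}{m(A',B)}\ge tr\,(1-M(\delta)).
\]
Together with~\eqref{eq:group}, this gives
\begin{equation}\label{eq:far}
tr-\E\|trw-Y\|\le tr\,M(\delta).
\end{equation}

\emph{Step 3: proof of (a).} As $t\to\infty$, the quantity $tr-\|trw-Y\|$ tends to $\ip wY$, and its absolute value is at most $\|Y\|$. By dominated convergence, the left side of~\eqref{eq:far} tends to $\ip wm$. So if $M(\delta)=0$, then $\ip wm\le0$, and $m=0$ by~\eqref{eq:w}. That is, $M(\delta)=0$ implies $M(3\delta/2)=0$. Starting from~\eqref{eq:base}, we obtain $M(\delta)=0$ for some $\delta>\pi$.

For any $\delta>\pi$, the definition of $M(\delta)$ includes the case $A=B$, and there $\E\|A-Y(A,A)\|\ge(1-M(\delta))\|A\|$. The total cost of a facility at $A$ is $j\|A\|$. Therefore
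\begin{equation}\label{eq:final}
\text{the robustness is at least }(1-M(\delta))/\sigma\quad\text{for every }\delta>\pi.
\end{equation}
Taking $j=1$ for odd $n$ and $j=2$ for even $n$ proves (a).

\emph{Step 4: proof of (b).} We have $\|trw-Y\|\le tr-\ip wY+\|Y\|^2/(2tr)$, so~\eqref{eq:far} gives
\[
\ip wm/r\le tM(\delta)+\Lambda^2/(2t).
\]
This implies $\ip wm/r\le\Lambda\sqrt{2M(\delta)}$. Indeed, take $t=\Lambda/\sqrt{2M(\delta)}$ if $0<M(\delta)\le1/2$, let $t\to\infty$ if $M(\delta)=0$, and use $\|m\|\le\Lambda r$ otherwise. By~\eqref{eq:w}, $M(3\delta/2)\le8\Lambda\sqrt{M(\delta)}/\delta$.

Let $K=(18\Lambda)^2$ and $x(\delta)=\delta^2M(\delta)/K$. Then $x(3\delta/2)\le\sqrt{x(\delta)}$, and $x(\sigma)\le\epsilon$ by~\eqref{eq:base}. Let $J$ be the least integer with $\delta^*=\sigma(3/2)^J>\pi$. We have $2^J\le2\pi^2/\sigma^2$, so $x(\delta^*)\le\epsilon^{\sigma^2/(2\pi^2)}$. Put $\sigma_0=\pi\sqrt{2\ln K/\ln(1/\epsilon)}$. If $\sigma\ge\sigma_0$, then $x(\delta^*)\le1/K$, and so $M(\delta^*)\le1/\pi^2<1/2$.

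If $\sigma_0+2/n>1/2$, the claim is trivial. Otherwise, let $j$ be the least integer with $j\ge\sigma_0n$ and $j\equiv n\pmod2$. Then $1\le j\le n/2$ and $\sigma_0\le\sigma\le2\sigma_0+4/n$. By~\eqref{eq:final}, the robustness is at least $1/(4\sigma_0+8/n)$.
\end{proof}

\subsection{Approximation as a function of the prediction error}

A profile prediction will rarely be exactly right, so we now bound the effect of errors. Match $\hat P$ to $P$ so as to minimize $W=\frac1n\sum_i\|p_i-\hat p_i\|$, and define the error as $\eta=W/C^u(o,P)$. Choosing $\gamma$ below $\gamma_d$ gives the mechanism room to absorb errors.

\begin{theorem}\label{thm:error}
Let $0<\gamma<\gamma_d$. The utilitarian approximation ratio of \textsc{Balanced Basis} is at most
\[
\min\left\{1+\Big(2+\frac1{\gamma_d-\gamma}\Big)\eta,\ \beta\right\},
\]
where $\beta=\rho(\gamma)$ for $d=2$ and $\beta=1+1/\gamma$ otherwise.
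\end{theorem}
\begin{proof}
The bound $\beta$ is Lemma~\ref{lem:robust}. For the other bound, let $y$ be the output and suppose $y_k>\pred_k$. Then fewer than $\gamma n$ agents have $p_{ik}<y_k$, while at least $\gamma_dn$ have $\hat p_{ik}\le\pred_k$. So at least $(\gamma_d-\gamma)n$ agents satisfy $|p_{ik}-\hat p_{ik}|\ge|y_k-\pred_k|$. The same holds by symmetry if $y_k<\pred_k$, and trivially if $y_k=\pred_k$. Lemma~\ref{lem:spread} gives $\|y-\pred\|\le W/(\gamma_d-\gamma)$. Moreover,
\[
C^u(\pred,P)\le C^u(\pred,\hat P)+W\le C^u(o,\hat P)+W\le C^u(o,P)+2W.
\]
The claim follows from $C^u(y,P)\le C^u(\pred,P)+\|y-\pred\|$.
\end{proof}

For example, in the plane the choice $\gamma=1/4$ gives the ratio $\min\{1+14\eta,\sqrt{10}\}$.

\subsection{Proof of Lemma~\ref{lem:basis}}\label{sec:technical}

\subsubsection{The plane}

We show that if no basis is balanced, there are three equally spaced heavy directions, and that this is impossible when $\nu$ has mean zero.

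\begin{proof}[Proof of Lemma~\ref{lem:basis}(a)]
Let $H$ be the set of $\frac13$-heavy unit vectors, identified with their angles. Since $\nu$ has finite support, $H$ is a finite union of open arcs. Suppose that no basis is $\frac13$-balanced. Then
\begin{equation}\label{eq:cover}
H\text{ contains one of }\ \phi,\ \phi+\pi/2,\ \phi+\pi,\ \phi+3\pi/2\quad\text{for every angle }\phi.
\end{equation}
The open half-plane of a heavy vector misses less than $1/3$ of the mass, so any three such half-planes intersect. Hence the origin is not a convex combination of three or fewer heavy vectors. By Carath\'eodory's theorem it is not in the convex hull of $H$, so $H$ lies in a closed half-circle. Let $\alpha$ and $\beta$ be the infimum and supremum of $H$ in that half-circle. Then $H\subseteq(\alpha,\beta)$ and $\beta-\alpha\le\pi$.

For $\phi=\alpha$, the only angle in~\eqref{eq:cover} that can lie in $(\alpha,\beta)$ is $\alpha+\pi/2$. So $\beta-\alpha>\pi/2$. For $\phi=(\alpha+\beta)/2$, the only such angle is $\phi$ itself, so the vector $w$ at this angle is heavy. Also, $\alpha+\delta$ and $\beta-\delta$ are heavy for all small $\delta>0$. We thus have three heavy vectors, at angles $-\psi$, $0$, and $\psi$ from $w$, for some $\psi\in(\pi/4,\pi/2)$.

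For a unit vector $u$, let $N(u)$ count how many of these three have positive inner product with $u$. We claim that
\[
\ip uw\ge(N(u)-2)\sin\psi.
\]
If $N(u)=3$, the angle between $u$ and $w$ is less than $\pi/2-\psi$. If $N(u)=2$, then $\ip uw>0$, because either $w$ is one of the two vectors counted or it is a positive combination of them. If $N(u)=1$, the angle is less than $\pi/2+\psi$. If $N(u)=0$, the claim follows from $2\sin\psi\ge1$.

Now take expectations under $\nu$. The left side has mean zero, while $\E N>2$. This is a contradiction.
\end{proof}

\subsubsection{Arbitrary dimension}

We take the basis that maximizes the expected $\ell_1$ norm. If one of its vectors were heavy, a rare event would carry half of the $\ell_1$ mass of that coordinate, and a rotation that shares this mass with another coordinate would increase the norm.

\begin{proof}[Proof of Lemma~\ref{lem:basis}(b)]
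Draw $u$ from $\nu$. For an orthonormal basis, write $X_k=\ip u{e_k}$ and $S=\sum_k\E|X_k|$. By compactness, some basis maximizes $S$, and we fix one.

We first bound $S$ from below. Let $g$ be a standard Gaussian vector in $\R^d$, and let $v=g/\|g\|$. The direction $v$ is uniform on the sphere and independent of $\|g\|$, so $\E|v_1|=\E|g_1|/\E\|g\|\ge\sqrt{2/(\pi d)}$. Comparing our basis with a uniformly random one gives
\begin{equation}\label{eq:S}
S\ge d\cdot\E|v_1|\ge\sqrt{2d/\pi}.
\end{equation}

Fix $k$, and let $T$ be the event $X_k\le0$. We show that $\nu(T)>1/18$. Replacing $e_k$ by $-e_k$ does not change $S$, so the same bound then holds for $X_k\ge0$, which proves the lemma.

Fix $l\ne k$, and put
\[
x=\E|X_k|,\qquad y=\E|X_l|,\qquad z=\E\big[|X_l|\mathbf 1_T\big].
\]
Since $X_k$ has mean zero, $\E[|X_k|\mathbf 1_T]=x/2$. Let $c,s\ge0$ with $c^2+s^2=1$. Rotating $e_k$ and $e_l$ in their plane, in one direction or the other, replaces $(X_k,X_l)$ by $(cX_k\pm sX_l,\ \mp sX_k+cX_l)$. Neither rotation increases $S$. Averaging the two and using $|a+b|+|a-b|=2\max\{|a|,|b|\}$, we get
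\begin{equation}\label{eq:rot}
x+y\ge\E\max\{c|X_k|,s|X_l|\}+\E\max\{s|X_k|,c|X_l|\}.
\end{equation}

We use~\eqref{eq:rot} twice. First take $(c,s)=(24/25,7/25)$. Bound the first maximum from below by $c|X_k|$. Bound the second by $s|X_k|$ on $T$ and by $c|X_l|$ outside $T$. This gives $x+y\ge cx+sx/2+c(y-z)$, that is,
\[
x\le0.4\,y+9.6\,z.
\]
Next take $c=s=1/\sqrt2$. Bound both maxima by $|X_k|/\sqrt2$ on $T$ and by $|X_l|/\sqrt2$ outside $T$. This gives $x+y\ge\sqrt2\,(x/2+y-z)$, that is,
\[
x\ge\sqrt2\,y-(2+2\sqrt2)\,z.
\]
Together, the two bounds on $x$ yield
\[
z\ge\frac{\sqrt2-0.4}{11.6+2\sqrt2}\,y\ge0.07\,y.
\]

We have shown that $\E[|X_l|\mathbf 1_T]\ge0.07\,\E|X_l|$ for every $l\ne k$. For $l=k$ the same inequality holds with the larger factor $1/2$. Sum over all $l$, and note that $\sum_l|X_l|\le\sqrt d$ because $u$ is a unit vector. By~\eqref{eq:S},
\[
\sqrt d\cdot\nu(T)\ge0.07\,S\ge0.07\sqrt{2d/\pi}.
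\]
Hence $\nu(T)\ge0.07\sqrt{2/\pi}>0.0558>1/18$.
\end{proof}

\section{Conclusion and Future Directions}

For the two standard objectives of Euclidean facility location, strategyproofness is compatible with perfect consistency and constant robustness in every dimension. What the designer must predict is a point and a coordinate system. For the utilitarian objective the point alone is not enough, even with randomization, and in the plane the missing information is a single bit.

These two objectives are special among $\ell_p$ norms of the costs. For $1<p<\infty$, predict $n-1$ agents at $1$ and one agent at $-(n-1)^{1/(p-1)}$ on a line, so that the optimum is $0$. If the last agent is really at $0$, she can force the outcome $0$ in any $1$-consistent mechanism by reporting her predicted location. Strategyproofness then gives robustness at least $(n-1)^{1/p}$.

Three questions remain. The first is whether Lemma~\ref{lem:basis} holds with $1/3$ in every dimension, which would lower the robustness from $19$ to at most $4$. The second is how many additional bits are needed in dimension $d$. The third concerns randomized mechanisms with only a location prediction: can they be $(1+\epsilon)$-consistent with a robustness independent of $\epsilon$ and $n$? By Theorem~\ref{thm:rand}(b), such mechanisms would have to place the facility very far from all the agents with small probability.

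\end{document}
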